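\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\rmL}{\mathrm L}
\newcommand{\rmH}{\mathrm H}
\newcommand{\rmW}{\mathrm W}
\newcommand{\rmC}{\mathrm C}
\newcommand{\Grad}{\nabla}
\newcommand{\Lap}{\Delta}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\delt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathbf I}
\newcommand{\vel}{\mathbf v}
\newcommand{\w}{\mathbf w}
\newcommand{\n}{\mathbf n}
\newcommand{\J}{\mathbf J}
\newcommand{\F}{\mathbf F}
\newcommand{\V}{\mathbf V}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Str}{\mathbf S}
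\newcommand{\K}{\mathbf K}
\newcommand{\Sig}{\boldsymbol\Sigma}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\Bog}{\mathcal B}
\newcommand{\Test}{\mathcal T}
\newcommand{\mech}{\mathrm{mech}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Weak Solutions for Heat-Conducting Korteweg Fluids]{Global Weak Solutions for the Heat-Conducting Navier--Stokes--Korteweg System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global weak solutions with large data are constructed for the equations of Dunn and Serrin, which govern a viscous, heat-conducting, capillary fluid. The fluid fills a bounded domain in two or three dimensions and adheres to the boundary. Its equation of state is of van der Waals type, stiffened by a cold pressure near vacuum and near the maximal density. The viscosities need not satisfy any algebraic relation, and all transport coefficients may grow like the square root of the temperature. The solutions satisfy the local balances of mass, momentum and total energy, as well as the entropy inequality. The main step is a gain of half a derivative for the density, drawn from a damped plate equation contained in the system.
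\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A liquid in contact with its vapor evaporates and condenses at a rate set by the supply of latent heat. A model for such flows therefore has to couple capillarity to heat conduction. In the diffuse interface approach of van der Waals and Korteweg, the density alone distinguishes the phases, and surface tension is a stress that depends on density gradients. Dunn \& Serrin~\cite{DS} reconciled this stress with the second law of thermodynamics by introducing an additional energy flux, the interstitial working. Their system is a standard model for liquid--vapor flow, see \cite{AMW}, and it has also been derived from kinetic theory~\cite{Gio}.

For large data in several dimensions, the existence theory has concentrated on the isothermal case and on viscosities of a special algebraic form. This paper gives a global existence theorem for the heat-conducting system with general viscosities.

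\head{The model.}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded domain and $Q=(0,T)\times\Omega$. The density $\rho$, the velocity $\vel$ and the absolute temperature $\theta$ solve
\begin{subequations}\label{eq:system}
\begin{alignat}{2}
\delt\rho+\Div(\rho\vel)&=0 &\quad&\text{in }Q,\label{eq:mass}\\
\delt(\rho\vel)+\Div(\rho\vel\otimes\vel)+\Grad p&=\Div(\Str+\K) &&\text{in }Q,\label{eq:mom}\\
\delt E+\Div\big((E+p)\vel-(\Str+\K)\vel\big)&=\Div\big(\kappa\Grad\theta-\rho\Div\vel\,\Grad\rho\big) &&\text{in }Q,\label{eq:energy}\\
\vel=0,\qquad \partial_\n\rho=\partial_\n\theta&=0 &&\text{on }(0,T)\times\partial\Omega,\\
(\rho,\vel,\theta)|_{t=0}&=(\rho_0,\vel_0,\theta_0) &&\text{in }\Omega.
\end{alignat}
\end{subequations}
The viscous stress, the Korteweg stress and the total energy density are
\begin{align*}
\Str&=2\nu(\rho,\theta)\,\mathrm D^0\vel+\eta(\rho,\theta)\Div\vel\,\Id,\\
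\K&=\big(\rho\Lap\rho+\tfrac12\abs{\Grad\rho}^2\big)\Id-\Grad\rho\otimes\Grad\rho,\\
E&=\tfrac12\rho\abs\vel^2+\rho\theta+P(\rho)+\tfrac12\abs{\Grad\rho}^2 .
\end{align*}
Here $\mathrm D^0\vel$ is the traceless part of the symmetrized gradient and $\kappa=\kappa(\rho,\theta)$ is the heat conductivity. One has $\Div\K=\rho\Grad\Lap\rho$, and the last term in \eqref{eq:energy} is the interstitial working. The capillarity coefficient, the specific heat and the maximal density are constants, which we set equal to one. The pressure $p$ and the specific entropy $s$ are
\[
p=p_0(\rho)+\theta p_1(\rho),\qquad s=\log\theta-\frac{P_1(\rho)}{\rho},
\]
where $p_0=\rho P'-P$ and $P_1(\rho)=\rho\int_{1/2}^\rho p_1(z)z^{-2}\,\mathrm dz$. The second law requires
\begin{equation}\label{eq:entropy}
\delt(\rho s)+\Div\big(\rho s\vel-\kappa\Grad\log\theta\big)\ \geq\ \frac{\Str:\Grad\vel}{\theta}+\kappa\abs{\Grad\log\theta}^2 .
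\end{equation}

The main example is the van der Waals fluid with a barrier at both ends of the density range,
\begin{equation}\label{eq:vdW}
p_1(\rho)=\frac{R\rho}{1-\rho},\qquad P(\rho)=-a\rho^2+\Big(\frac1{\rho(1-\rho)}-L\Big)_+^{k}.
\end{equation}
Wherever $\rho(1-\rho)\geq 1/L$, this is the van der Waals law $p=R\rho\theta/(1-\rho)-a\rho^2$. The constant $L$ may be as large as one likes.

\head{Main result.}
The precise hypotheses \ref{A1}--\ref{A4} are listed in Subsection~\ref{subsec:ass}. They admit \eqref{eq:vdW} with $k\geq84$. They also admit constant viscosities, zero bulk viscosity, and coefficients $\nu,\eta,\kappa$ that grow like $\sqrt\theta$, as they do for a gas of hard spheres.

\begin{theorem}\label{thm:main}
Assume \ref{A1}--\ref{A4} and let $0<T<\infty$. Let $\rho_0\in\rmH^1(\Omega)$ with $0<\rho_0<1$ a.e., and let $\vel_0$ and $\theta_0>0$ be measurable functions such that
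\[
P(\rho_0),\quad \rho_0\abs{\vel_0}^2,\quad \rho_0\theta_0,\quad \rho_0\log\theta_0\quad\text{belong to }\rmL^1(\Omega).
\]
Then \eqref{eq:system}, \eqref{eq:entropy} has a weak solution in the sense of Definition~\ref{def:weak}, with
\begin{equation}\label{eq:reg}
\begin{gathered}
\rho\in\rmL^\infty(0,T;\rmH^1(\Omega))\cap\rmL^2(0,T;\rmH^{3/2}(\Omega))\cap\rmH^1(0,T;\rmL^{3/2}(\Omega)),\\
\Grad\rho\in\rmL^3(Q)^d,\qquad \vel\in\rmL^2(0,T;\rmH^1_0(\Omega)^d)\cap\rmL^{13/4}(Q)^d,\\
\theta\in\rmL^{21/10}(Q),\qquad \log\theta\in\rmL^2(0,T;\rmH^1(\Omega)).
\end{gathered}
\end{equation}
In particular, the energy balance \eqref{eq:energy} holds in the sense of distributions, and $\int_\Omega E(t)$ equals the initial energy for almost every $t\in(0,T)$.
\end{theorem}

The barrier is essential to the proof, and the problem without it remains open. No attempt has been made to lower the exponent $k$. The theorem does not cover a constant heat conductivity and makes no claim about uniqueness.

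\head{Background.}
The heat-conducting system is known to have strong solutions for short times, and for all times near a stable equilibrium; see Hattori \& Li~\cite{HL}, Haspot~\cite{Has09} and Kotschote~\cite{Kot12,Kot14}. Large data have been treated in one space dimension, for instance in \cite{CHZ}. To the best of our knowledge, Theorem~\ref{thm:main} is the first existence result for global weak solutions of \eqref{eq:system} with large data in two or three dimensions.

In the isothermal case, Danchin \& Desjardins~\cite{DD} and Haspot~\cite{Has11} obtained weak solutions in two dimensions under smallness assumptions and further restrictions. Large data became accessible through the entropy of Bresch, Desjardins \& Lin~\cite{BDL}. With this tool, Antonelli \& Spirito~\cite{AS} constructed weak solutions on the torus for the stress $\Str=\rho\,\mathrm D\vel$, where $\mathrm D\vel$ is the symmetrized gradient. J\"ungel \& Philipp~\cite{JP} recently extended their theorem to a family of capillarity coefficients. These two results need no barrier. See also \cite{GHMZ} for large strong solutions when viscosity and capillarity are related, and \cite{FFLW} for a quasi-incompressible model. The Bresch--Desjardins entropy requires viscosities that depend on the density alone and are tied to each other by a differential relation. It is not available for constant or temperature-dependent viscosities, and it does not fit the no-slip condition.

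Without capillarity, the theory of Feireisl~\cite{Fei} and Feireisl \& Novotn\'y~\cite{FN} replaces the local energy balance by an inequality together with a balance integrated over the domain. Bresch \& Desjardins~\cite{BD} retain the local balance for viscosities of their special form, and they use a cold pressure near vacuum. These works assume that $\kappa$ grows at least quadratically in $\theta$. Pressures that blow up at a maximal density appear, for example, in \cite{FLM}.

\head{Proof strategy and analytical challenges.}
The energy bounds $\Grad\rho$ in $\rmL^\infty(0,T;\rmL^2(\Omega))$. This does not allow us to pass to the limit in $\Grad\rho\otimes\Grad\rho$, and it does not even make the energy flux $\abs{\Grad\rho}^2\vel$ integrable. The missing regularity comes from an idea that Abels, Garcke \& Wittmann~\cite{AGW} used for the linearization of a two-velocity mixture model. They test each momentum balance with a gradient divided by the volume fraction. This produces a damped plate equation, from which the transported variable gains a derivative. In our setting, dividing \eqref{eq:mom} by $\rho$, taking the divergence and using \eqref{eq:mass} formally gives
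\[
\delt^2\rho-\frac{2(1-\frac1d)\nu+\eta}{\rho}\,\Lap\delt\rho+\rho\Lap^2\rho=\text{terms of lower order}.
\]

We use this structure for the nonlinear system and at the level of the energy. A full derivative is out of reach, because $\rho^{-1}\Str$ is not known to be square integrable and gradients violate the no-slip condition. We test instead with $\rho^{-1}\V$, where
\[
\Div\V=(-\Lap)^{1/2}\rho,\qquad \V|_{\partial\Omega}=0 .
\]
The factor $\rho^{-1}$ turns the capillary force into a square and gives the barrier a good sign. The order of $(-\Lap)^{1/2}$ makes the map $\rho\mapsto\V$ bounded on every $\rmL^q$, $1<q<\infty$, so that inertia and viscous stress can be estimated directly. The outcome is a bound for $\rho$ in $\rmL^2(0,T;\rmH^{3/2}(\Omega))$ and for $\Grad\rho$ in $\rmL^3(Q)$. A second choice of $\V$ controls the pressure. Together, these estimates suffice for every flux in \eqref{eq:energy}.

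Several other ingredients have predecessors. Fractional multipliers were used to gain regularity from capillarity by Haspot~\cite{Has11} and by Fei, Fei, Han \& Liu~\cite{FFHL}. The artificial diffusion in our approximation, the conversion of artificial dissipation into heat, the renormalization of the temperature equation and the use of the Bogovski\u\i\ operator for the pressure follow \cite{Fei,FN}. The sign of the barrier term is an integrated form of the C\'ordoba--C\'ordoba inequality~\cite{CC}. Separation from the barrier through H\"older continuity is an argument known from second-grade elasticity~\cite{HK}.

\head{Outline.}
Section~\ref{sec:prelim} contains the assumptions and the tools. In Section~\ref{sec:main} we introduce a regularized system, state two propositions about it and deduce Theorem~\ref{thm:main}. The first proposition, on existence, is proved in Section~\ref{sec:ex}. The second, which contains the gain of regularity, is proved in Section~\ref{sec:plate}.

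\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\norm\cdot_q$ for the norm of $\rmL^q(Q)$ and $\norm\cdot_{q,r}$ for that of $\rmL^q(0,T;\rmL^r(\Omega))$. Norms on $\Omega$ are written out, and the measure is omitted from integrals. The mean of $f$ over $\Omega$ is $\mean f$. A family is called \emph{$\rmL^{1+}$-bounded} if it is bounded in $\rmL^q(Q)$ for some $q>1$. By Vitali's theorem, an $\rmL^{1+}$-bounded sequence that converges a.e.\ converges in $\rmL^1(Q)$. We use the conventions $(\Grad\vel)_{ij}=\partial_jv_i$ and $(\Div\mathbf A)_i=\sum_j\partial_jA_{ij}$, and we set
\[
\omega=\rho(1-\rho),\qquad \Test=\{\psi\in\rmC^\infty(\overline Q):\psi(T)=0\}.
\]
The constants $c,C>0$ may depend on $\Omega$, $T$, the constitutive functions and the initial data. They do not depend on approximation parameters unless this is indicated.

\subsection{General Assumptions}\label{subsec:ass}
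\begin{enumerate}[label=$(\mathbf{A\arabic*})$,itemsep=0.6ex]
\item\label{A1} $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded domain with smooth boundary.
\item\label{A2} $P\in\rmC^2((0,1))$ and $p_1\in\rmC((0,1))$. For some $k\geq84$ and $C_0\geq0$,
\[
c\,\omega^{-k-2}\leq P''(\rho)+C_0\leq C\omega^{-k-2},\qquad \abs{p_1(\rho)}\leq\frac{C\rho}{1-\rho}.
\]
\item\label{A3} $\nu$ and $\eta$ are continuous on $(0,1)\times(0,\infty)$, with $\nu\geq c$, $\eta\geq0$ and $\nu+\eta\leq C(1+\sqrt\theta)$.
\item\label{A4} $\kappa$ is continuous on $(0,1)\times(0,\infty)$, and $c(1+\theta^\beta)\leq\kappa\leq C(1+\theta^\beta)$ for some $\beta\geq\frac12$.
\end{enumerate}
The function $P_c(\rho)=P(\rho)+\frac12C_0\rho^2$ is convex. Integrating \ref{A2} gives
\begin{equation}\label{eq:P}
\begin{gathered}
c\,\omega^{-k}-C\leq P\leq C\omega^{-k},\qquad \abs{P'}+\abs{p_0}\leq C\omega^{-k-1},\\
(2\rho-1)P'\geq c\,\omega^{-k-1}-C,\qquad \abs{p_1}+\abs{P_1'}\leq C\omega^{-1}.
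\end{gathered}
\end{equation}
Put $\Z=\sqrt{2\nu}\,\mathrm D^0\vel+\sqrt{\eta/d}\,\Div\vel\,\Id$. By \ref{A3} and Korn's identity, for $\vel\in\rmH^1_0(\Omega)^d$,
\begin{equation}\label{eq:Z}
\Str:\Grad\vel=\abs\Z^2,\qquad \abs\Str\leq C(1+\theta)^{1/4}\abs\Z,\qquad \norm{\Grad\vel}_{\rmL^2(\Omega)}\leq C\norm\Z_{\rmL^2(\Omega)}.
\end{equation}

\subsection{Preliminary Results}\leavevmode

\head{The Bogovski\u\i\ operator.}
There is a linear operator $\Bog$, defined on functions with zero mean, with the following properties for all $1<q<\infty$; see \cite[Theorem~10.11]{FN}. If $g\in\rmL^q(\Omega)$ and $\mean g=0$, then $\Bog g\in\rmW^{1,q}_0(\Omega)^d$ and $\Div\Bog g=g$. Moreover,
\begin{equation}\label{eq:Bog}
\norm{\Bog g}_{\rmW^{1,q}(\Omega)}\leq C_q\norm g_{\rmL^q(\Omega)},\qquad \norm{\Bog\Div\F}_{\rmL^q(\Omega)}\leq C_q\norm\F_{\rmL^q(\Omega)},
\end{equation}
the latter for all $\F\in\rmL^q(\Omega)^d$ with $\Div\F\in\rmL^2(\Omega)$ and $\F\cdot\n=0$ on $\partial\Omega$.

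\head{The Neumann Laplacian.}
Let $e^{t\Lap}$ be the Neumann heat semigroup and let $\Lambda$ be the square root of the Neumann operator $-\Lap$. For $1<q<\infty$, $\Lambda$ is an isomorphism from the functions with zero mean in $\rmW^{1,q}(\Omega)$ onto those in $\rmL^q(\Omega)$; see Seeley~\cite{See1,See2}. Interpolation between the domains of $\Lambda$ and $\Lambda^2$ gives
\begin{equation}\label{eq:H32}
\norm f_{\rmH^{3/2}(\Omega)}\leq C\big(\norm{\Lambda^{3/2}f}_{\rmL^2(\Omega)}+\norm f_{\rmL^2(\Omega)}\big).
\end{equation}
We also use the Gagliardo--Nirenberg inequalities, see \cite[Theorem~1]{BM},
\begin{equation}\label{eq:GN}
\begin{aligned}
\norm{\Grad f}_{\rmL^3(\Omega)}^3&\leq C\norm f_{\rmH^{3/2}(\Omega)}^2\norm f_{\rmL^\infty(\Omega)},\\
\norm{\Grad f}_{\rmL^4(\Omega)}^4&\leq C\norm f_{\rmH^2(\Omega)}^2\norm f_{\rmL^\infty(\Omega)}^2 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:Lambda}\leavevmode
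\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{it:R} The operator $\Bog\Lambda$ extends to a bounded operator from $\rmL^q(\Omega)$ to $\rmL^q(\Omega)^d$, and $\norm{\Grad\Bog\Lambda f}_{\rmL^q(\Omega)}\leq C_q\norm{\Grad f}_{\rmL^q(\Omega)}$, for $1<q<\infty$.
\item\label{it:sign} If $f\in\rmH^1(\Omega)$ takes values in a compact subset of $(0,1)$, then $\int_\Omega P_c'(f)\Lambda f\geq0$.
\item\label{it:heat} If $\F\in\rmH^1_0(\Omega)^d$ and $0<t\leq T$, then $\norm{e^{t\Lap}\Div\F}_{\rmC^{1/8}(\overline\Omega)}\leq Ct^{-13/16}\norm\F_{\rmL^6(\Omega)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For smooth $f$ we have $\Lambda f=-\Div\F$ with $\F=\Grad\Lambda^{-1}(f-\mean f)$. This field satisfies $\F\cdot\n=0$ and $\norm\F_{\rmL^q(\Omega)}\leq C_q\norm f_{\rmL^q(\Omega)}$. Hence \ref{it:R} follows from \eqref{eq:Bog}.

The operator $e^{-h\Lambda}$ is an average of the operators $e^{t\Lap}$. It therefore preserves positivity, constants and integrals. Convexity and Jensen's inequality give
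\[
\int_\Omega P_c'(f)\,(f-e^{-h\Lambda}f)\geq\int_\Omega P_c(f)-\int_\Omega P_c(e^{-h\Lambda}f)\geq0 .
\]
Dividing by $h$ and letting $h\to0$ proves \ref{it:sign}.

Analyticity of the semigroup gives $\norm{e^{t\Lap}f}_{\rmW^{1,q}(\Omega)}\leq C_qt^{-1/2}\norm f_{\rmL^q(\Omega)}$. By duality and the semigroup property, $e^{t\Lap}\Div\F$ is bounded by $Ct^{-1/2}\norm\F_{\rmL^6(\Omega)}$ in $\rmL^6(\Omega)$ and by $Ct^{-1}\norm\F_{\rmL^6(\Omega)}$ in $\rmW^{1,6}(\Omega)$. Now \ref{it:heat} follows from $\norm f_{\rmC^{1/8}}\leq C\norm f_{\rmL^6}^{3/8}\norm f_{\rmW^{1,6}}^{5/8}$.
\end{proof}

\head{An evolution space.}
Let
\[
\bbX=\rmL^2(0,T;\rmH^1_0(\Omega)^d)\cap\rmL^6(Q)^d,\qquad \bbW=\{\w\in\bbX:\delt\w\in\bbX'\}.
\]
Reflection and mollification in time show that $\rmC^1([0,T];\rmH^1_0(\Omega)^d)$ is dense in $\bbW$. Consequently, $\bbW$ embeds into $\rmC([0,T];\rmL^2(\Omega)^d)$, and integration by parts in time is valid in $\bbW$; cf.~\cite[Chapter~IV]{GGZ}.

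Let $a\in\rmL^\infty(Q)$ with $\Grad a\in\rmL^4(Q)^d$ and $\delt a\in\rmL^2(Q)$. Multiplication by $a$ is bounded on $\bbX$, and $\w\,\delt a\in\rmL^{3/2}(Q)^d\subset\bbX'$ for $\w\in\bbX$. By density, every $\w\in\bbW$ satisfies $a\w\in\bbW$ and
\begin{equation}\label{eq:product}
\begin{gathered}
\delt(a\w)=a\,\delt\w+\w\,\delt a,\\
\langle\delt\w,a\w\rangle_{\bbX',\bbX}=\frac12\Big[\int_\Omega a\abs\w^2\Big]_0^T-\frac12\int_Q\abs\w^2\delt a .
\end{gathered}
\end{equation}

\head{Compactness.}
The second part of the next lemma is a version of the Aubin--Lions lemma~\cite{Sim} that is convenient for Galerkin approximations.

\begin{lemma}\label{lem:comp}\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{it:egorov} Let $a_n\to a$ a.e.\ in $Q$, with $a$ finite a.e., and let $f_n\rightharpoonup f$ in $\rmL^2(Q)$. If $(a_nf_n)$ is bounded in $\rmL^q(Q)$, $1<q<\infty$, then $a_nf_n\rightharpoonup af$ in $\rmL^q(Q)$.
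\item\label{it:AL} Let $(f_n)$ be bounded in $\rmL^1(0,T;\rmW^{1,1}(\Omega))$, and let $\mathcal D\subset\rmC_0^\infty(\Omega)$ be dense in $\rmH^1_0(\Omega)$. Suppose that, for every $w\in\mathcal D$, the functions $\int_\Omega f_nw$ are bounded in $\rmW^{1,1}(0,T)$ for large $n$. Then $(f_n)$ is relatively compact in $\rmL^1(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Egorov's theorem, outside a set of arbitrarily small measure $a$ is bounded and $a_n\to a$ uniformly. This identifies the weak limit in \ref{it:egorov}.

For \ref{it:AL}, note that $\rmW^{1,1}(\Omega)$ embeds compactly into $\rmL^1(\Omega)$ and continuously into $\rmL^{3/2}(\Omega)$, and that $\mathcal D$ is dense in $\rmL^3(\Omega)$. Arguing by contradiction, one finds for each $\delta>0$ finitely many $w_i\in\mathcal D$ with
\[
\norm f_{\rmL^1(\Omega)}\leq\delta\norm f_{\rmW^{1,1}(\Omega)}+C_\delta\sum_i\Big|\int_\Omega fw_i\Big|\quad\text{for all }f\in\rmW^{1,1}(\Omega).
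\]
Apply this to $f_n-f_m$, integrate in time, and use the compactness of $\rmW^{1,1}(0,T)\subset\rmL^1(0,T)$ with a diagonal argument.
\end{proof}

\section{Proof of the Main Result}\label{sec:main}

\noindent\textbf{Weak solutions.}
Let $E_0$ and $s_0$ be the energy density and the entropy of the initial data. For $\psi\in\Test$ and for $\bphi\in\Test^d$ vanishing on $(0,T)\times\partial\Omega$, set
\begin{align*}
\mathcal M(\bphi)&=\int_Q\rho\vel\cdot\delt\bphi+(\rho\vel\otimes\vel+p\Id-\Str):\Grad\bphi+\int_\Omega\rho_0\vel_0\cdot\bphi(0)\\
&\quad+\int_Q\rho\Grad\rho\cdot\Grad\Div\bphi+\big(\tfrac12\abs{\Grad\rho}^2\Id+\Grad\rho\otimes\Grad\rho\big):\Grad\bphi,\\
\mathcal E(\psi)&=\int_QE\,\delt\psi+\Big(\big(\tfrac12\rho\abs\vel^2+\rho\theta+P+p\big)\vel-\Str\vel-\kappa\Grad\theta\Big)\cdot\Grad\psi+\int_\Omega E_0\psi(0)\\
&\quad+\int_Q\Grad\rho\cdot\Grad(\rho\vel\cdot\Grad\psi)+\Div(\rho\vel)\Grad\rho\cdot\Grad\psi .
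\end{align*}
The second line of $\mathcal E$ is the weak form of the capillary energy flux
\[
\tfrac12\abs{\Grad\rho}^2\vel-\K\vel+\rho\Div\vel\,\Grad\rho=-\rho\Lap\rho\,\vel+\Div(\rho\vel)\Grad\rho .
\]

\begin{definition}\label{def:weak}
A triple $(\rho,\vel,\theta)$ with the regularity \eqref{eq:reg} and with $0<\rho<1$, $\theta>0$ a.e.\ is a \emph{weak solution} if the following holds, all terms being integrable.
\begin{enumerate}[label=(\roman*)]
\item Equation \eqref{eq:mass} is satisfied a.e.\ in $Q$, and $\rho(0)=\rho_0$.
\item $\mathcal M(\bphi)=0$ and $\mathcal E(\psi)=0$ for all $\bphi$ and $\psi$ as above.
\item For all $\psi\in\Test$ with $\psi\geq0$,
\begin{equation}\label{eq:weakentropy}
\begin{aligned}
&\int_Q\rho s\,(\delt\psi+\vel\cdot\Grad\psi)-\kappa\Grad\log\theta\cdot\Grad\psi+\int_\Omega\rho_0s_0\psi(0)\\
&\qquad+\int_Q\Big(\frac{\Str:\Grad\vel}\theta+\kappa\abs{\Grad\log\theta}^2\Big)\psi\leq0 .
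\end{aligned}
\end{equation}
\end{enumerate}
\end{definition}

The functions $\Div\bphi$ and $\psi$ need not vanish on $\partial\Omega$. This is how the Neumann conditions for $\rho$ and $\theta$ are encoded.

\head{The regularized system.}
Let $0<\eps\leq1$. Define $\Str_\eps$ like $\Str$, with $\theta$ replaced by $\min\{\theta,1/\eps\}$ in $\nu$ and $\eta$, and put $\Str_0=\Str$. Whenever $\Str_\eps$ is used, $\Z$ is formed with the same coefficients, so that \eqref{eq:Z} remains valid. We abbreviate
\begin{alignat*}{2}
\J&=\rho\vel-\eps\Grad\rho, &\qquad \mu&=P'(\rho)-\Lap\rho,\\
\Sig&=\Str_\eps-\theta p_1(\rho)\Id, & R_\eps&=\eps\big(\abs\vel^6+\abs{\Lap\rho}^2+P_c''(\rho)\abs{\Grad\rho}^2\big).
\end{alignat*}
With the boundary conditions of \eqref{eq:system}, we consider
\begin{subequations}\label{eq:regsys}
\begin{align}
\delt\rho+\Div\J&=0,\label{eq:regmass}\\
\delt(\rho\vel)+\Div(\vel\otimes\J)+\rho\Grad\mu&=\Div\Sig-\eps\abs\vel^4\vel,\label{eq:regmom}\\
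\delt(\rho\theta)+\Div(\theta\J-\kappa\Grad\theta)&=\Sig:\Grad\vel+R_\eps .\label{eq:regheat}
\end{align}
\end{subequations}
The weak form of \eqref{eq:regmom} is
\begin{equation}\label{eq:regmomweak}
\langle\delt(\rho\vel),\bphi\rangle=\int_Q(\vel\otimes\J-\Sig):\Grad\bphi+\mu\Div(\rho\bphi)-\eps\abs\vel^4\vel\cdot\bphi,\qquad\bphi\in\bbX .
\end{equation}

The data are regularized as follows. Let $\rho_{0,\eps}=e^{\eps\Lap}\rho_0$. This function is smooth, takes values in a compact subset of $(0,1)$, has the same mass as $\rho_0$ and tends to $\rho_0$ in $\rmH^1(\Omega)$. Jensen's inequality gives $P_c(\rho_{0,\eps})\leq e^{\eps\Lap}P_c(\rho_0)$, so that $P(\rho_{0,\eps})\to P(\rho_0)$ in $\rmL^1(\Omega)$.

Fix an increasing sequence of finite-dimensional spaces $\bbV_N\subset\rmC_0^\infty(\Omega)^d$ whose union is dense in $\rmH^1_0(\Omega)^d$. Choose $\vel_{0,\eps}$ in this union with $\norm{\sqrt{\rho_{0,\eps}}\,\vel_{0,\eps}-\sqrt{\rho_0}\,\vel_0}_{\rmL^2(\Omega)}\leq\eps$. Let $\theta_{0,\eps}$ be the truncation of $\theta_0$ to $[1/M_\eps,M_\eps]$, where $M_\eps\to\infty$ so slowly that $M_\eps\norm{\rho_{0,\eps}-\rho_0}_{\rmL^1(\Omega)}\to0$. Then the initial values of $\rho\vel$, $E$ and $\rho\log\theta$ converge in $\rmL^1(\Omega)$ as $\eps\to0$. We write $\mathcal M_\eps$ and $\mathcal E_\eps$ for the functionals $\mathcal M$ and $\mathcal E$ formed with these data and with $\Str_\eps$.

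With $r=\beta+\frac85\geq\frac{21}{10}$, we call the following inequalities the \emph{basic bounds}:
\begin{subequations}\label{eq:basic}
\begin{align}
\esssup_{0<t<T}\int_\Omega\rho\abs\vel^2+\rho\theta+\omega^{-k}+\abs{\Grad\rho}^2&\leq C,\label{eq:B1}\\
\int_Q\abs{\Grad\vel}^2+\abs\Z^2+R_\eps&\leq C,\label{eq:B2}\\
\int_Q\theta^r+\kappa\,(1+\theta)^{-31/30}\abs{\Grad\theta}^2&\leq C,\label{eq:B3}\\
\int_Q\abs{\log\theta}^2+\kappa\abs{\Grad\log\theta}^2+\theta^{-1}\abs\Z^2&\leq C.\label{eq:B4}
\end{align}
\end{subequations}

Theorem~\ref{thm:main} rests on two propositions.

\begin{proposition}[Existence for the regularized system]\label{prop:ex}
For every $\eps\in(0,1]$ there are a triple $(\rho,\vel,\theta)$ and $\delta_\eps>0$ with $\delta_\eps\leq\rho\leq1-\delta_\eps$, $\theta>0$,
\[
\rho\in\rmL^2(0,T;\rmH^2(\Omega))\cap\rmH^1(0,T;\rmL^2(\Omega)),\qquad\partial_\n\rho=0,\qquad\vel\in\bbW,
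\]
and $(\rho,\vel)(0)=(\rho_{0,\eps},\vel_{0,\eps})$, such that the following holds.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The triple satisfies \eqref{eq:regmass} a.e., \eqref{eq:regmomweak}, and \eqref{eq:regheat} in the sense of distributions. The basic bounds hold with $C$ independent of $\eps$.
\item For all $\psi\in\Test$,
\begin{equation}\label{eq:regenergy}
\mathcal E_\eps(\psi)=\eps\int_Q\big(\tfrac12\abs\vel^2+\theta+P'(\rho)+\Lap\rho\big)\Grad\rho\cdot\Grad\psi-C_0\abs{\Grad\rho}^2\psi .
\end{equation}
\item For all $\psi\in\Test$ with $\psi\geq0$,
\begin{equation}\label{eq:regentropy}
\begin{aligned}
&\int_Q\rho\log\theta\,\delt\psi+(\J\log\theta-\kappa\Grad\log\theta)\cdot\Grad\psi+\int_\Omega\rho_{0,\eps}\log\theta_{0,\eps}\,\psi(0)\\
&\qquad+\int_Q\big(\theta^{-1}\abs\Z^2+\kappa\abs{\Grad\log\theta}^2-p_1\Div\vel\big)\psi\leq0 .
\end{aligned}
\end{equation}
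\end{enumerate}
\end{proposition}

\begin{proposition}[Gain of regularity]\label{prop:plate}
The solutions from Proposition~\ref{prop:ex} satisfy, with $C$ independent of $\eps$,
\[
\int_0^T\norm\rho_{\rmH^{3/2}(\Omega)}^2+\int_Q\abs{\Grad\rho}^3+\int_Q\omega^{-\frac{19}{14}k-1}\leq C .
\]
\end{proposition}

They are proved in Sections~\ref{sec:ex} and~\ref{sec:plate}, respectively. The next two lemmas are needed both here and in Section~\ref{sec:ex}.

\begin{lemma}[Consequences of the basic bounds]\label{lem:cons}
Let $(\rho,\vel,\theta)$ satisfy \eqref{eq:regmass} and the basic bounds, with $\vel\in\rmL^2(0,T;\rmH^1_0(\Omega)^d)$. Then
\begin{equation}\label{eq:cons}
\norm\vel_{\infty,\frac{15}8}+\norm\vel_{\frac{13}4}+\norm{\delt\rho}_{2,\frac32}+\norm{\theta p_1}_2+\norm\Sig_{\frac{21}{13}}+\norm{\Str_\eps}_{\frac{21}{13}}+\norm{\rho^{-2}\Sig}_{\frac{14}9}\leq C .
\end{equation}
Moreover, $\kappa\Grad\theta$, $\kappa\Grad\log\theta$, $\Str_\eps\vel$, $p_1\Div\vel$, $\theta p_1\vel$, $\theta\vel$ and $\vel\log\theta$ are $\rmL^{1+}$-bounded.
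\end{lemma}

\begin{proof}
By \eqref{eq:B1}, $\norm{\omega^{-1}}_{\infty,84}\leq C$. Hence $\norm\vel_{\infty,15/8}\leq\norm{\sqrt\rho\,\vel}_{\infty,2}\norm{\rho^{-1/2}}_{\infty,30}\leq C$. The bound in $\rmL^{13/4}(Q)$ follows from $\norm\vel_{2,6}\leq C$ and
\[
\int_\Omega\abs\vel^{13/4}\leq\norm\vel_{\rmL^6(\Omega)}^2\norm\vel_{\rmL^{15/8}(\Omega)}^{5/4}.
\]
Equation \eqref{eq:regmass} gives $\norm{\delt\rho}_{2,3/2}\leq C(\norm{\Grad\vel}_2+\norm\vel_{2,6}\norm{\Grad\rho}_{\infty,2}+\eps\norm{\Lap\rho}_2)\leq C$. Next,
\begin{equation}\label{eq:thermalp}
\norm{\theta p_1}_2\leq\norm\theta_{21/10}\norm{p_1}_{42}\leq C\norm\theta_r .
\end{equation}
By \eqref{eq:Z}, $\norm{\Str_\eps}_{21/13}\leq C\norm{(1+\theta)^{1/4}}_{42/5}\norm\Z_2\leq C$. Since $\norm{\rho^{-2}}_{42}\leq C$ and $\frac{13}{21}+\frac1{42}=\frac9{14}$, this proves \eqref{eq:cons}.

We have $\kappa\abs{\Grad\theta}\leq C(1+\theta)^{(\beta+31/30)/2}\big(\kappa(1+\theta)^{-31/30}\abs{\Grad\theta}^2\big)^{1/2}$ and $\beta+\frac{31}{30}<r$. So $\kappa\Grad\theta$ is $\rmL^{1+}$-bounded by \eqref{eq:B3}. The same holds for $\kappa\Grad\log\theta$, by \eqref{eq:B4} and $\beta<r$. The remaining claims follow from H\"older's inequality, as $\frac{13}{21}+\frac4{13}<1$.
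\end{proof}

\begin{lemma}[Compactness]\label{lem:seq}
Let $\eps_n\in(0,1]$ be constant or tend to zero, and let $\eps=\lim\eps_n$. Let $(\rho_n,\vel_n,\theta_n)$, with $\vel_n\in\rmL^2(0,T;\rmH^1_0(\Omega)^d)$, satisfy \eqref{eq:regmass}, \eqref{eq:regheat} and the basic bounds, with parameter $\eps_n$ and a common constant. Suppose that, for every $\w\in\bigcup_N\bbV_N$, the functions $\int_\Omega\rho_n\vel_n\cdot\w$ are bounded in $\rmW^{1,1}(0,T)$ for large $n$. Then, along a subsequence, the following holds.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $(\rho_n,\vel_n,\theta_n)$ converges a.e.\ to a triple $(\rho,\vel,\theta)$ with $0<\rho<1$ and $\theta>0$. Moreover, $\rho_n\to\rho$ in $\rmC([0,T];\rmL^2(\Omega))$, and $\vel_n\rightharpoonup\vel$, $\log\theta_n\rightharpoonup\log\theta$ in $\rmL^2(0,T;\rmH^1)$.
\item The quantities $\Str_{\eps_n}$, $\Str_{\eps_n}\vel$, $\kappa\Grad\theta$, $\kappa\Grad\log\theta$ and $p_1\Div\vel$, evaluated along the sequence, converge weakly in $\rmL^1(Q)$ to the corresponding quantities of the limit. So do $\Z$, $\theta^{-1/2}\Z$ and $\sqrt\kappa\,\Grad\log\theta$, weakly in $\rmL^2(Q)$.
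\item If all members satisfy \eqref{eq:regentropy} and $\eps_n\Grad\rho_n\to\eps\Grad\rho$ in $\rmL^2(Q)$, then the limit satisfies \eqref{eq:regentropy}. For $\eps=0$, this is understood with $\J=\rho\vel$ and the original data.
\end{enumerate}
\end{lemma}

\begin{proof}
The densities are compact in $\rmC([0,T];\rmL^2(\Omega))$ by \eqref{eq:B1}, \eqref{eq:cons} and the Aubin--Lions lemma. Fatou's lemma shows that $\omega^{-k}$ is integrable in the limit, whence $0<\rho<1$ a.e.

Both $\rho_n\vel_n$ and $\rho_n\theta_n$ are bounded in $\rmL^1(0,T;\rmW^{1,1})$. The fluxes and sources in \eqref{eq:regheat} are bounded in $\rmL^1(Q)$. Lemma~\ref{lem:comp}\ref{it:AL} therefore applies to both sequences. Dividing by $\rho_n$, we obtain the a.e.\ convergence of $\vel_n$ and $\theta_n$. By \eqref{eq:B4} and Fatou's lemma, $\theta>0$ a.e. This proves (i).

Each quantity in (ii) is a sum of products of an a.e.\ convergent factor with a component of $\Grad\vel_n$ or $\Grad\log\theta_n$. Thus (ii) follows from Lemma~\ref{lem:comp}\ref{it:egorov}, Lemma~\ref{lem:cons} and \eqref{eq:basic}. In \eqref{eq:regentropy}, the two quadratic terms are weakly lower semicontinuous, and all other terms converge. This gives (iii).
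\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\rho_\eps,\vel_\eps,\theta_\eps)$ be the solutions from Proposition~\ref{prop:ex}. We drop the index in estimates.

\emph{Step 1: The pressure and its flux.}
Put $\gamma=\frac{19}{14}k+1$. By \eqref{eq:P} and Proposition~\ref{prop:plate}, $P$ and $p_0$ are $\rmL^{1+}$-bounded. Since $k>42$, we have $\frac\gamma2+\frac k3>k+1$. So we can fix $q\in(1,2)$ with $\gamma(1-\frac q2)+\frac{kq}3\geq q(k+1)$. H\"older's inequality gives
\[
\int_\Omega\big(\omega^{-k-1}\abs\vel\big)^q\leq\norm\vel_{\rmL^6(\Omega)}^q\Big(\int_\Omega\omega^{-\gamma}\Big)^{1-q/2}\Big(\int_\Omega\omega^{-k}\Big)^{q/3}.
\]
The last factor is bounded in time. The first two factors are bounded in $\rmL^{2/q}(0,T)$ and in $\rmL^{2/(2-q)}(0,T)$, which are dual spaces. Hence $(P+p_0)\vel$ is $\rmL^{1+}$-bounded.

\emph{Step 2: Convergence.}
Let $\bphi\in\Test^d$ vanish on the lateral boundary. We have $\int_\Omega P'(\rho)\Div(\rho\bphi)=\int_\Omega p_0\Div\bphi$. As $\partial_\n\rho=0$, the integral $-\int_Q\Lap\rho\Div(\rho\bphi)$ equals the second line of $\mathcal M$. Thus \eqref{eq:regmomweak} implies
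\begin{equation}\label{eq:Meps}
\mathcal M_\eps(\bphi)=\eps\int_Q(\vel\otimes\Grad\rho):\Grad\bphi+\abs\vel^4\vel\cdot\bphi .
\end{equation}
All coefficients of $\bphi$ and its derivatives in \eqref{eq:Meps} are bounded in $\rmL^1(Q)$. So Lemma~\ref{lem:seq} applies along a sequence $\eps\to0$ and yields a limit $(\rho,\vel,\theta)$.

By Proposition~\ref{prop:plate} and interpolation, $\rho_\eps\to\rho$ in $\rmL^2(0,T;\rmH^1(\Omega))$. We may therefore assume that $\Grad\rho_\eps\to\Grad\rho$ a.e. The regularity \eqref{eq:reg} follows from weak lower semicontinuity. Passing to the limit in \eqref{eq:regmass} gives \eqref{eq:mass} and $\rho(0)=\rho_0$.

\emph{Step 3: Momentum.}
The right-hand side of \eqref{eq:Meps} tends to zero, because $\eps\norm\vel_6^5\leq C\eps^{1/6}$. On the left, the viscous stress converges weakly by Lemma~\ref{lem:seq}. All other coefficients are $\rmL^{1+}$-bounded and converge a.e. Hence $\mathcal M(\bphi)=0$.

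\emph{Step 4: Energy.}
The functions
\[
E,\qquad\rho\abs\vel^2\vel,\qquad(\rho\theta+P+p)\vel,\qquad\abs{\Grad\rho}^2\abs\vel,\qquad\abs{\Grad\rho}\abs\vel
\]
are $\rmL^{1+}$-bounded. This follows from Lemma~\ref{lem:cons}, Step~1, the bound for $\Grad\rho$ in $\rmL^3(Q)$, and $\frac23+\frac4{13}<1$. The terms of $\mathcal E_\eps$ that are controlled by these functions converge a.e., hence in $\rmL^1(Q)$. The terms $\Str_\eps\vel$ and $\kappa\Grad\theta$ converge weakly by Lemma~\ref{lem:seq}. The remaining terms are products of $\rho_\eps\Grad\rho_\eps$, which converges strongly in $\rmL^2(Q)$, with $\Grad\vel_\eps$, which converges weakly. Thus $\mathcal E_\eps(\psi)\to\mathcal E(\psi)$.

On the right-hand side of \eqref{eq:regenergy}, the functions $(\abs\vel^2+\theta)\Grad\rho$ and $\abs{\Grad\rho}^2$ are bounded in $\rmL^1(Q)$. Since $\abs{P'}^2\leq C\omega^{-k}P_c''$, we also have
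\[
\eps\int_Q\big(\abs{P'}+\abs{\Lap\rho}\big)\abs{\Grad\rho}\leq C\sqrt\eps\,\Big(\int_QR_\eps\Big)^{1/2}\Big(\int_Q\omega^{-k}+\abs{\Grad\rho}^2\Big)^{1/2}\leq C\sqrt\eps .
\]
Therefore $\mathcal E(\psi)=0$. Choosing $\psi=\psi(t)$ shows that the total energy is conserved.

\emph{Step 5: Entropy.}
By Lemma~\ref{lem:seq}, the limit satisfies \eqref{eq:regentropy} with $\eps=0$. We have $\rho\in\rmW^{1,3/2}(Q)$ and $P_1'(\rho)\in\rmL^{84}(Q)$. The chain rule is therefore valid for $P_1(\rho)$, as one sees by truncating $P_1'$. Since $\rho P_1'-P_1=p_1$, equation \eqref{eq:mass} gives
\[
\int_QP_1(\rho)(\delt\psi+\vel\cdot\Grad\psi)-p_1\Div\vel\,\psi+\int_\Omega P_1(\rho_0)\psi(0)=0 .
\]
Subtracting this identity from \eqref{eq:regentropy} yields \eqref{eq:weakentropy}.
\end{proof}

\section{Existence for the Regularized System}\label{sec:ex}

This section proves Proposition~\ref{prop:ex}. The parameter $\eps\in(0,1]$ is fixed, and $N$ is so large that $\vel_{0,\eps}\in\bbV_N$.

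\subsection{Local Solvability of the Galerkin System}
A \emph{Galerkin solution} on $[0,\tau]$ is a triple with the regularized initial values and the following properties. The density lies in $\rmC^1([0,\tau];\rmH^m(\Omega))$ for all $m$, takes values in a compact subset of $(0,1)$, and solves \eqref{eq:regmass} with the Neumann condition. The temperature lies in $\rmL^2(0,\tau;\rmH^1(\Omega))\cap\rmH^1(0,\tau;\rmH^1(\Omega)')$, takes values in a compact subset of $(0,\infty)$, and is a weak solution of \eqref{eq:regheat} with the no-flux condition. The velocity is a Lipschitz function with values in $\bbV_N$, and
\begin{equation}\label{eq:galerkin}
\ddt\int_\Omega\rho\vel\cdot\w=\int_\Omega(\vel\otimes\J-\Sig):\Grad\w+\mu\Div(\rho\w)-\eps\abs\vel^4\vel\cdot\w\quad\text{for all }\w\in\bbV_N .
\end{equation}

\begin{lemma}\label{lem:local}
A Galerkin solution exists on some interval $[0,\tau]$. Apart from $\eps$ and $N$, the time $\tau>0$ depends only on upper bounds for $\norm{\rho(0)}_{\rmH^6(\Omega)}$ and for the suprema of $\abs\vel$, $\omega^{-1}$, $\theta$ and $\theta^{-1}$ at $t=0$.
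\end{lemma}

\begin{proof}
Let $\mathcal C$ be the closed convex set of all $(\tilde\vel,\tilde\theta)\in\rmC([0,\tau];\bbV_N)\times\rmL^2((0,\tau)\times\Omega)$ with
\[
\norm{\tilde\vel(t)-\vel(0)}_{\rmL^2(\Omega)}\leq1,\qquad\tfrac12\inf\theta(0)\leq\tilde\theta\leq2\sup\theta(0).
\]
Given such a pair, solve the linear equation \eqref{eq:regmass} with velocity $\tilde\vel$. The elements of $\bbV_N$ are smooth and compactly supported. So $\rho\mapsto\Div(\rho\tilde\vel)$ maps the domain of $\Lambda^{m+1}$ to that of $\Lambda^m$ for every $m$. By Duhamel's formula, $\rho$ is bounded in $\rmC^1([0,\tau];\rmH^m(\Omega))$ and depends continuously on $\tilde\vel$. For small $\tau$ it stays in a fixed compact subset of $(0,1)$.

Next, let $\theta$ be the weak solution of the linear Neumann problem
\[
\rho\,\delt\theta+\J\cdot\Grad\theta-\Div\big(\kappa(\rho,\tilde\theta)\Grad\theta\big)=\Sig:\Grad\tilde\vel+R_\eps ,
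\]
where $\J$, $\Sig$ and $R_\eps$ are evaluated at $(\rho,\tilde\vel,\tilde\theta)$. The right-hand side is bounded. The maximum principle gives $\inf\theta(0)-C_{\eps,N}t\leq\theta\leq\sup\theta(0)+C_{\eps,N}t$.

Finally, define $\vel$ by \eqref{eq:galerkin}, with the right-hand side evaluated at $(\rho,\tilde\vel,\tilde\theta)$. The mass matrix is uniformly positive definite and Lipschitz in time, so $\vel$ is uniformly Lipschitz.

For small $\tau$, the map $(\tilde\vel,\tilde\theta)\mapsto(\vel,\theta)$ thus sends $\mathcal C$ into itself. Its range is relatively compact by the Arzel\`a--Ascoli and Aubin--Lions theorems. It is continuous by dominated convergence and the uniqueness for the linear problems. Schauder's theorem provides a fixed point.
\end{proof}

\subsection{Uniform Estimates and Continuation}

\begin{lemma}[Basic bounds]\label{lem:basic}
Every Galerkin solution on $[0,\tau]$, $\tau\leq T$, satisfies \eqref{eq:basic} on this interval, with $C$ independent of $\tau$, $N$ and $\eps$. If $\tau=T$, it also satisfies \eqref{eq:regentropy}.
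\end{lemma}

\begin{proof}
In this proof, $Q$ stands for $(0,\tau)\times\Omega$. Let $E_\mech=E-\rho\theta$. Testing \eqref{eq:galerkin} with $\vel$ and \eqref{eq:regmass} with $\mu$ gives
\begin{equation}\label{eq:mech}
\ddt\int_\Omega E_\mech+\int_\Omega\abs\Z^2+R_\eps=\int_\Omega\theta p_1\Div\vel+\eps C_0\abs{\Grad\rho}^2 .
\end{equation}
Adding the integral of \eqref{eq:regheat}, we obtain $\ddt\int_\Omega E=\eps C_0\int_\Omega\abs{\Grad\rho}^2$. Gronwall's lemma and \eqref{eq:P} yield \eqref{eq:B1}. Now \eqref{eq:mech}, \eqref{eq:Z} and \eqref{eq:thermalp}, which uses only \eqref{eq:B1}, imply
\begin{equation}\label{eq:loop1}
\int_Q\abs{\Grad\vel}^2+\abs\Z^2+R_\eps\leq C\big(1+\norm\theta_r^2\big).
\end{equation}

For smooth $h$, the chain rule in \eqref{eq:regheat} gives, weakly and with no flux through the boundary,
\begin{equation}\label{eq:renorm}
\begin{aligned}
&\delt\big(\rho h(\theta)\big)+\Div\big(h(\theta)\J-\kappa\Grad h(\theta)\big)\\
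&\qquad=h'(\theta)\big(\abs\Z^2+R_\eps-\theta p_1\Div\vel\big)-h''(\theta)\kappa\abs{\Grad\theta}^2 .
\end{aligned}
\end{equation}
We choose $h(\theta)=(1+\theta)^{29/30}$ and integrate over $Q$. By \eqref{eq:B1}, \eqref{eq:thermalp} and \eqref{eq:loop1},
\begin{equation}\label{eq:loop2}
\int_Q\kappa\,(1+\theta)^{-31/30}\abs{\Grad\theta}^2\leq C\big(1+\norm{\theta p_1}_2\norm{\Grad\vel}_2\big)\leq C\big(1+\norm\theta_r^2\big).
\end{equation}
Put $\sigma=\beta+\frac{29}{30}$ and $f=(1+\theta)^{\sigma/2}$. By \ref{A4}, the left-hand side of \eqref{eq:loop2} dominates $c\norm{\Grad f}_2^2$. Moreover, \eqref{eq:B1} implies
\[
\int_\Omega(1+\theta)^{19/20}\leq\Big(\int_\Omega\rho(1+\theta)\Big)^{19/20}\Big(\int_\Omega\rho^{-19}\Big)^{1/20}\leq C .
\]
At each time we therefore have $f\leq C$ on at least half of $\Omega$, and the Sobolev--Poincar\'e inequality gives $\norm f_{\rmL^6(\Omega)}^2\leq C(1+\norm{\Grad f}_{\rmL^2(\Omega)}^2)$. Since $r=\sigma+\frac{19}{30}$,
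\[
\int_Q(1+\theta)^r\leq\int_0^\tau\norm f_{\rmL^6(\Omega)}^2\Big(\int_\Omega(1+\theta)^{19/20}\Big)^{2/3}\leq C\big(1+\norm\theta_r^2\big).
\]
As $r>2$, this bounds $\norm\theta_r$. Then \eqref{eq:loop1} and \eqref{eq:loop2} give \eqref{eq:B2} and \eqref{eq:B3}.

Finally, take $h=\log$ in \eqref{eq:renorm}. Dropping $R_\eps\geq0$ gives \eqref{eq:regentropy}. Integrate over $(0,t)\times\Omega$ and use $\rho(\log\theta)_+\leq\rho\theta$ and $\norm{p_1\Div\vel}_1\leq C$. It follows that
\[
\sup_t\int_\Omega\rho\abs{\log\theta}+\int_Q\kappa\abs{\Grad\log\theta}^2+\theta^{-1}\abs\Z^2\leq C .
\]
Since $\rho\leq1$ and $\int_\Omega\rho=\int_\Omega\rho_0>0$, Poincar\'e's inequality completes the proof of \eqref{eq:B4}.
\end{proof}

\begin{lemma}[Separation and continuation]\label{lem:sep}
There is a Galerkin solution on $[0,T]$. It satisfies, with $\delta_\eps>0$ and $C_\eps$ independent of $N$,
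\begin{equation}\label{eq:epsbounds}
\delta_\eps\leq\rho\leq1-\delta_\eps,\qquad\norm\vel_6+\norm{\Grad^2\rho}_2+\norm{\Grad\rho}_4+\norm{\delt\rho}_2+\norm\mu_2+\norm\Sig_2\leq C_\eps .
\end{equation}
\end{lemma}

\begin{proof}
Consider a Galerkin solution on $[0,\tau]$, $\tau\leq T$. By \eqref{eq:B2}, $\norm{\rho\vel}_6\leq C_\eps$. Duhamel's formula for \eqref{eq:regmass} and Lemma~\ref{lem:Lambda}\ref{it:heat} give $\norm{\rho(t)}_{\rmC^{1/8}(\overline\Omega)}\leq C_\eps$, because $\frac{13}{16}\cdot\frac65<1$.

Let $\delta$ be the minimum of $\omega(t,\cdot)$. Then $\omega\leq2\delta$ on the intersection of $\Omega$ with a ball of radius $c_\eps\delta^8$ centered in $\overline\Omega$. Hence $c_\eps\delta^{24-k}\leq\int_\Omega\omega^{-k}\leq C$. As $k>24$, this bounds $\delta$ from below. The other bounds in \eqref{eq:epsbounds} follow from \eqref{eq:B2}, elliptic regularity, \eqref{eq:GN}, \eqref{eq:regmass}, \eqref{eq:thermalp} and the truncation in $\Str_\eps$.

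By \eqref{eq:B1} and the lower bound for $\rho$, the velocity is bounded in $\bbV_N$ uniformly in time. Hence $\rho(t)$ is bounded in $\rmH^6(\Omega)$. The temperature solves
\[
\rho\,\delt\theta+\J\cdot\Grad\theta-\Div(\kappa\Grad\theta)+(p_1\Div\vel)\,\theta=\abs\Z^2+R_\eps .
\]
Here $p_1\Div\vel$ is bounded, and the right-hand side is bounded and nonnegative. By the maximum principle, $\theta$ and $\theta^{-1}$ are bounded. These last bounds depend on $\eps$, $N$ and $T$, but not on $\tau$. So Lemma~\ref{lem:local} can be applied repeatedly with a uniform time step, until $T$ is reached.
\end{proof}

\subsection{Passage to the Limit and Local Energy Balance}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
Let $(\rho_N,\vel_N,\theta_N)$ be the solutions from Lemma~\ref{lem:sep}.

\emph{Step 1: Mass, momentum and entropy.}
By \eqref{eq:galerkin} and \eqref{eq:epsbounds}, Lemma~\ref{lem:seq} applies and gives a limit $(\rho,\vel,\theta)$ along a subsequence. By \eqref{eq:epsbounds}, we also have $\rho_N\to\rho$ in $\rmL^2(0,T;\rmH^1(\Omega))$, and $\Lap\rho_N\rightharpoonup\Lap\rho$, $\mu_N\rightharpoonup\mu$ in $\rmL^2(Q)$. The limit inherits \eqref{eq:basic}, \eqref{eq:epsbounds}, the Neumann condition for $\rho$, \eqref{eq:regmass} and \eqref{eq:regentropy}.

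We can pass to the limit in \eqref{eq:galerkin} for each $\w\in\bigcup_N\bbV_N$. By \eqref{eq:epsbounds}, the right-hand side of \eqref{eq:regmomweak} is a bounded functional on $\bbX$. Hence $\rho\vel\in\bbW$, \eqref{eq:regmomweak} holds, and $(\rho\vel)(0)=\rho_{0,\eps}\vel_{0,\eps}$. By \eqref{eq:product} with $a=\rho^{-1}$, we have $\vel\in\bbW$.

Now let $\V\in\bbX$ and take $\bphi=\rho^{-1}\V$ in \eqref{eq:regmomweak}. Since $\Div(\vel\otimes\J)=(\Grad\vel)\J-\vel\,\delt\rho$, the terms containing $\delt\rho$ cancel. This leaves the velocity form of the momentum equation,
\begin{equation}\label{eq:velform}
\langle\delt\vel,\V\rangle_{\bbX',\bbX}=\int_Q\mu\Div\V-\Sig:\Grad(\rho^{-1}\V)-\rho^{-1}\big((\Grad\vel)\J+\eps\abs\vel^4\vel\big)\cdot\V .
\end{equation}

\emph{Step 2: Mechanical energy.}
In the rest of the proof, a balance law is understood weakly against all $\psi\in\Test$, with the regularized initial values and without boundary terms. Take $\V=\rho\psi\vel$ in \eqref{eq:velform}, and use \eqref{eq:product} with $a=\rho\psi$ together with \eqref{eq:regmass}. This gives
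\[
\delt\big(\tfrac12\rho\abs\vel^2\big)+\Div\big(\tfrac12\abs\vel^2\J-\Sig\vel+\mu\rho\vel\big)=\mu\Div(\rho\vel)-\Sig:\Grad\vel-\eps\abs\vel^6 .
\]
The regularity of $\rho$ allows us to multiply \eqref{eq:regmass} by $\mu\psi$, which gives
\begin{align*}
&\delt\big(P+\tfrac12\abs{\Grad\rho}^2\big)-\Div\big(\delt\rho\,\Grad\rho+\eps P'\Grad\rho\big)\\
&\qquad=-\mu\Div(\rho\vel)-\eps P''\abs{\Grad\rho}^2-\eps\abs{\Lap\rho}^2 .
\end{align*}
The sum of the two identities is
\begin{equation}\label{eq:localmech}
\begin{aligned}
&\delt E_\mech+\Div\big(\tfrac12\abs\vel^2\J-\Sig\vel+\mu\rho\vel-\delt\rho\,\Grad\rho-\eps P'\Grad\rho\big)\\
&\qquad=-\Sig:\Grad\vel-R_\eps+\eps C_0\abs{\Grad\rho}^2 .
\end{aligned}
\end{equation}

\emph{Step 3: The heat equation.}
Set
\[
\mathbf G_N=\Big(\Z_N,\ \sqrt\eps\,\abs{\vel_N}^3,\ \sqrt\eps\,\Lap\rho_N,\ \sqrt{\eps P_c''(\rho_N)}\,\Grad\rho_N\Big),
\]
and define $\mathbf G$ likewise for the limit. Then $\abs{\mathbf G}^2=\abs\Z^2+R_\eps$ and $\mathbf G_N\rightharpoonup\mathbf G$ in $\rmL^2(Q)$. Testing \eqref{eq:localmech} with $\psi=T-t$ yields
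\[
\int_Q(T-t)\abs{\mathbf G}^2=T\int_\Omega E_\mech(0)-\int_QE_\mech+\int_Q(T-t)\big(\theta p_1\Div\vel+\eps C_0\abs{\Grad\rho}^2\big).
\]
By \eqref{eq:mech}, the Galerkin solutions satisfy the same identity. Their right-hand sides converge to the one above. Indeed, their mechanical energies converge in $\rmL^1(Q)$, and $\theta_Np_1(\rho_N)\to\theta p_1(\rho)$ in $\rmL^2(Q)$ by \eqref{eq:B3} and \eqref{eq:epsbounds}.

Thus $\sqrt{T-t}\,\mathbf G_N\to\sqrt{T-t}\,\mathbf G$ strongly in $\rmL^2(Q)$. Every $\psi\in\Test$ satisfies $\abs\psi\leq C_\psi(T-t)$. We may therefore pass to the limit in all terms of \eqref{eq:regheat}, and this equation holds for the limit.

\emph{Step 4: Total energy.}
Add \eqref{eq:regheat} to \eqref{eq:localmech}. Insert $\rho P'=P+p_0$ and $\delt\rho=-\Div(\rho\vel)+\eps\Lap\rho$, and integrate the term $\rho\Lap\rho\,\vel\cdot\Grad\psi$ by parts. The result is \eqref{eq:regenergy}.
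\end{proof}

\section{Uniform Regularity Estimates for the Density}\label{sec:plate}

It remains to prove Proposition~\ref{prop:plate}. Let $(\rho,\vel,\theta)$ be the solution from Proposition~\ref{prop:ex}. All constants in this section are independent of $\eps$. The regularity available for fixed $\eps$ serves only to justify the computations.

\subsection{The Plate Inequality}
Identity \eqref{eq:velform} is a weak form of the damped plate equation from Section~\ref{sec:intro}. We keep its fourth-order term and the barrier, which together form $\mu\Div\V$, and estimate the rest.

\begin{lemma}\label{lem:plate}
Let $\V\in\rmL^\infty(0,T;\rmH^1_0(\Omega)^d)$ with $\delt\V\in\rmL^2(Q)^d$. Then
\begin{equation}\label{eq:plate}
\int_Q\mu\Div\V\leq C\Big(\big(1+\norm{\Grad\rho}_3\big)\norm\V_{\infty,42}+\norm{\Grad\V}_{\frac{14}5}+\norm{\delt\V}_{2,\frac65}\Big).
\end{equation}
\end{lemma}

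\begin{proof}
We have $\V\in\bbW$. Integrating by parts in time in \eqref{eq:velform} gives
\begin{align*}
\int_Q\mu\Div\V&=\Big[\int_\Omega\vel\cdot\V\Big]_0^T-\int_Q\vel\cdot\delt\V+\int_Q\big((\Grad\vel)\vel\big)\cdot\V\\
&\quad+\eps\int_Q\rho^{-1}\big(\abs\vel^4\vel-(\Grad\vel)\Grad\rho\big)\cdot\V+\int_Q\Sig:\Grad(\rho^{-1}\V).
\end{align*}
We use Lemma~\ref{lem:cons}. The first three terms are bounded by a constant times
\[
\norm\vel_{\infty,\frac{15}8}\norm\V_{\infty,42}+\norm\vel_{2,6}\norm{\delt\V}_{2,\frac65}+\norm{\Grad\vel}_2\norm\vel_{\frac{13}4}\norm\V_{42}.
\]
Since $\frac56+\frac17+\frac1{42}=1$, the fourth term is at most
\[
\big(\eps\norm\vel_6^5+\norm{\Grad\vel}_2\norm{\Grad\rho}_3\big)\norm{\rho^{-1}}_7\norm\V_{42}\leq C\big(1+\norm{\Grad\rho}_3\big)\norm\V_{42}.
\]
For the last term we use $\rho\leq1$ and $\frac9{14}+\frac13+\frac1{42}=\frac9{14}+\frac5{14}=1$. It is bounded by
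\[
\int_Q\rho^{-2}\abs\Sig\big(\abs{\Grad\rho}\abs\V+\abs{\Grad\V}\big)\leq\norm{\rho^{-2}\Sig}_{\frac{14}9}\Big(\norm{\Grad\rho}_3\norm\V_{42}+\norm{\Grad\V}_{\frac{14}5}\Big).\qedhere
\]
\end{proof}

\subsection{Gain of Half a Derivative}

\begin{lemma}[Estimate for $\Grad\rho$]\label{lem:half}
We have $\int_0^T\norm\rho_{\rmH^{3/2}(\Omega)}^2+\norm{\Grad\rho}_3^3\leq C$.
\end{lemma}

\begin{proof}
The quantity $Y=\int_0^T\norm\rho_{\rmH^{3/2}(\Omega)}^2$ is finite, because $\rho\in\rmL^2(0,T;\rmH^2(\Omega))$. Since $0<\rho<1$, \eqref{eq:GN} gives $\norm{\Grad\rho}_3^3\leq CY$.

Choose $\V=\Bog\Lambda\rho$. By Lemma~\ref{lem:Lambda}\ref{it:R}, this field is admissible in Lemma~\ref{lem:plate}, and $\delt\V=\Bog\Lambda\,\delt\rho$. Together with \eqref{eq:cons}, the same lemma gives
\begin{gather*}
\norm\V_{\infty,42}\leq C\norm\rho_{\infty,42}\leq C,\qquad\norm{\Grad\V}_{\frac{14}5}\leq C\norm{\Grad\rho}_3,\\
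\norm{\delt\V}_{2,\frac65}\leq C\norm{\delt\rho}_{2,\frac32}\leq C .
\end{gather*}
On the other hand, $\Div\V=\Lambda\rho$, and $\rho(t)$ lies in the domain of $\Lambda^2=-\Lap$ for almost every $t$. By Lemma~\ref{lem:Lambda}\ref{it:sign} and \eqref{eq:B1},
\[
\int_\Omega\mu\,\Lambda\rho=\norm{\Lambda^{3/2}\rho}_{\rmL^2(\Omega)}^2+\int_\Omega P_c'(\rho)\Lambda\rho-C_0\int_\Omega\rho\,\Lambda\rho\geq\norm{\Lambda^{3/2}\rho}_{\rmL^2(\Omega)}^2-C .
\]
Thus \eqref{eq:H32} and \eqref{eq:plate} imply $Y\leq C(1+\norm{\Grad\rho}_3)\leq C(1+Y^{1/3})$. This bounds $Y$, and with it $\norm{\Grad\rho}_3$.
\end{proof}

\subsection{Higher Integrability of the Pressure}

\begin{lemma}[Estimate for the barrier]\label{lem:barrier}
With $m=\frac5{14}k$, we have $\int_Q\omega^{-k-1-m}\leq C$.
\end{lemma}

\begin{proof}
Let $b(\rho)=(2\rho-1)\omega^{-m}$. Then
\[
0<b'(\rho)=2\omega^{-m}+m(2\rho-1)^2\omega^{-m-1}\leq C\omega^{-m-1}.
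\]
Since $\frac{14}5m=k$ and $\frac52(m+1)\leq k$, the bound \eqref{eq:B1} gives
\[
\norm{b(\rho)}_{\infty,\frac{14}5}+\norm{b'(\rho)}_{\infty,\frac52}\leq C .
\]
Choose $\V=\Bog\big(b(\rho)-\mean{b(\rho)}\big)$. This field is admissible in Lemma~\ref{lem:plate}, because $\delta_\eps\leq\rho\leq1-\delta_\eps$. By \eqref{eq:Bog} and the embedding $\rmW^{1,14/5}(\Omega)\subset\rmL^{42}(\Omega)$,
\[
\norm\V_{\infty,42}+\norm{\Grad\V}_{\frac{14}5}\leq C .
\]
Equation \eqref{eq:regmass} yields
\[
\delt b(\rho)=-\Div(b(\rho)\vel)+g,\qquad g=\big(b(\rho)-\rho b'(\rho)\big)\Div\vel+\eps b'(\rho)\Lap\rho .
\]
By \eqref{eq:B2} and H\"older's inequality, $\norm{b(\rho)\vel}_{2,6/5}+\norm g_{2,10/9}\leq C$. Both estimates in \eqref{eq:Bog} and the embedding $\rmW^{1,10/9}(\Omega)\subset\rmL^{6/5}(\Omega)$ now show that $\norm{\delt\V}_{2,6/5}\leq C$. In view of Lemma~\ref{lem:half}, the right-hand side of \eqref{eq:plate} is bounded.

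For the left-hand side, we use the Neumann condition, \eqref{eq:P} and $\abs{\mean{b(\rho)}}\leq C$. They give
\begin{align*}
\int_\Omega\mu\Div\V&=\int_\Omega b'(\rho)\abs{\Grad\rho}^2+\int_\Omega P'(\rho)\big(b(\rho)-\mean{b(\rho)}\big)\\
&\geq c\int_\Omega\omega^{-k-1-m}-C\int_\Omega\omega^{-k-1}\ \geq\ \frac c2\int_\Omega\omega^{-k-1-m}-C ,
\end{align*}
where the last step is Young's inequality. Integration in time proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plate}]
Since $k+1+m=\frac{19}{14}k+1$, the assertion is the sum of the estimates in Lemmas~\ref{lem:half} and~\ref{lem:barrier}.
\end{proof}

\end{document}
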